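\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xqed}{\hfill$\triangle$}

\begin{document}
\title{On the Number of Facets of Symmetry Breaking Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Verschae, Villagra and von Niederh\"ausern introduced generalized Dirichlet domains (GDDs) and showed that every permutation group of degree $n$ has a fundamental domain with fewer than $n$ facets. They asked whether all fundamental domains are GDDs, and whether polynomially many facets always suffice to leave a single representative of each binary orbit.

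We prove the converse of their construction for elementary Abelian $2$-groups: every fundamental domain of such a group is a GDD. The converse fails for the cyclic group of order $8$. From the classification we obtain an exact trade-off. For a suitable permutation group of order $2^d$ and degree $32d$, the least number of facets of a fundamental domain with at most $2^t$ representatives per binary orbit is $2^{d-t}+t-1$, for every $0\le t\le d$. Thus both questions have negative answers. Almost exponential lower bounds also hold for the extension complexity, and for symmetry breaking polyhedra that are not fundamental domains.

Finally, we show that for orthogonal groups the number of facets cannot be bounded in terms of the dimension. There are arbitrarily large finite groups $G\le\Ort_4(\R)$ all of whose fundamental domains have $\Theta(|G|)$ facets.
\end{abstract}

\section{Introduction}

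An integer program with a large symmetry group has many isomorphic solutions, and a branch-and-bound algorithm that ignores this may solve the same subproblem many times. A common remedy is to add linear inequalities that discard part of each orbit and keep at least one of its points. One would like to add few inequalities and to keep few points. This article determines how far the two aims can conflict.

Verschae, Villagra and von Niederh\"ausern~\cite{VVN} study the problem through \emph{fundamental domains}, the closed convex sets whose images under a finite group $G$ tile $\R^n$. Their main result is a recursive construction of such sets, the \emph{generalized Dirichlet domains} (GDDs). It gives every permutation group a fundamental domain with at most $n-1$ facets. That domain may, however, contain exponentially many points of one binary orbit. They close with two questions.
\begin{itemize}
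\item[\textbf{Q1}] Is every fundamental domain a GDD?
\item[\textbf{Q2}] Does every group have a fundamental domain with polynomially many facets and only one point of each binary orbit?
\end{itemize}
They also ask about Q2 for extension complexity, about the relation between the number of facets and the number of representatives, and about which orthogonal groups have fundamental domains with $\mathrm{poly}(n)$ facets.

\paragraph{Related Work.}
The domain with $n-1$ facets is given by the Schreier-Sims inequalities of Liberti and Ostrowski~\cite{LO} and Salvagnin~\cite{Sal}. At the other extreme, Friedman~\cite{Fri} uses a Dirichlet domain to keep only the lexicographically maximal point of each binary orbit, with up to $|G|-1$ inequalities. Finding this point is NP-hard~\cite{BL}. Luks and Roy~\cite{LR} prove that the natural Boolean formula for the lexicographic choice can have exponentially many essential clauses, even for Abelian groups. These results concern one rule for choosing representatives. For arbitrary rules, Anders, Brenner and Rattan~\cite{ABR} give a conditional barrier: efficient complete symmetry breaking for row-column symmetries would put graph isomorphism in coNP. We know of no earlier superpolynomial lower bound that holds for all fundamental domains of a permutation group.

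Our permutation groups come from binary linear codes. It is known that the facets of the Voronoi region of such a code correspond to its minimal words~\cite{Agr}. The codes we use are the intersecting codes of Cohen and Z\'emor~\cite{CZ} and the classical codes of affine geometries (see~\cite{GKS}). Our classification is modelled on the unique representability of binary matroids~\cite{BrL} and on Lucas's description of their weak images~\cite{Luc}. In particular, the device of pivoting along a chordless cycle comes from matroid theory. Vallentin~\cite{Val} uses unique representability in a related way for space tiling zonotopes. The use of many skew lines as obstacles in Section~\ref{sec:four} follows the idea of Chazelle's polyhedron~\cite{Cha}.

\paragraph{Our Contribution.}
We first show that the GDD construction is exhaustive for elementary Abelian $2$-groups (Theorem~\ref{thm:class}). It is not exhaustive in general: the cyclic shifts of $\R^8$ have a fundamental domain with three facets that is not a GDD (Example~\ref{ex:eight}). This answers Q1.

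The classification lets us optimize over \emph{all} fundamental domains of a group. Our main result, Theorem~\ref{thm:tradeoff}, gives groups $G\le S_n$ of order $2^{n/32}$ for which the trade-off between the number $N$ of facets and the largest number $\Lambda$ of representatives of a binary orbit can be computed exactly. In particular, all their fundamental domains satisfy
\[
(N+1)\,\Lambda\ \ge\ |G|.
\]
This answers Q2. Unique representatives require $|G|-1$ facets, which is the most that a fundamental domain can have. Moreover, a domain with polynomially many facets keeps exponentially many points of some binary orbit, so this weakness of the Schreier-Sims inequalities cannot be avoided. In terms of $|G|$, no permutation group is worse by more than a polynomial factor (Proposition~\ref{prop:upper}).

Two natural relaxations do not restore a polynomial bound. For suitable groups, a fundamental domain with $\Lambda=1$ has extension complexity $2^{\Omega(n/\log n)}$ (Theorem~\ref{thm:xc}). For others, any polyhedron that meets every orbit in $\R^n$ and has $\Lambda=1$ has $2^{n^{1-o(1)}}$ facets, even if its images overlap (Theorem~\ref{thm:cover}).

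Finally, the bound $n-1$ has no analogue for orthogonal groups. Already in $\R^4$ a constant fraction of $|G|$ facets can be necessary (Theorem~\ref{thm:four}). Both the dimension and the order of growth are best possible.

\section{Notation and Preliminaries}

All groups are finite subgroups of $\Ort_n(\R)$, and permutation groups act by permuting coordinates. We write $x\cdot y$ for the standard inner product and $[k]=\{1,\dots,k\}$. For $v\in\R^k$ and $S\subseteq[k]$, the vector $v|_S$ agrees with $v$ on $S$ and is zero elsewhere, $v(S):=\sum_{j\in S}v_j$, and $\one_S$ is the incidence vector of $S$. The dual of a cone $F$ is $F^*:=\{\gamma:\gamma\cdot x\ge0\ \forall x\in F\}$.

\begin{definition}
A closed convex set $F\subseteq\R^n$ is a \emph{fundamental domain} for $G$ if the sets $gF$, $g\in G$, cover $\R^n$ and have pairwise disjoint interiors.
\end{definition}

For a polyhedron $P$, let $N(P)$ be its number of facets. For $G\le S_n$, let $\Lambda(P)$ be the largest number of points of $P$ in one $G$-orbit of $\{0,1\}^n$. For $\alpha\in\R^n$, let $G_\alpha$ be its stabilizer and
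\[
F_\alpha:=\{x:\alpha\cdot x\ge\alpha\cdot gx\ \ \forall g\in G\}.
\]
We use the following facts from~\cite[Section~2, Proposition~2 and Theorem~2]{VVN}.
\begin{itemize}
\item[(F1)] A fundamental domain is a full-dimensional polyhedral cone with at most $|G|-1$ facets. None of its proper closed subsets meets every orbit.
\item[(F2)] If $F'$ is a fundamental domain for $G_\alpha$, then $F_\alpha\cap F'$ is one for $G$.
\end{itemize}
The GDD of the trivial group is $\R^n$. A \emph{GDD} for a non-trivial group $G$ is a set $F_\alpha\cap F'$, where $G_\alpha\ne G$ and $F'$ is a GDD for $G_\alpha$.

A \emph{code} is a linear subspace $C\le\F_2^k$. We identify its words with subsets of $[k]$, so that $c+c'$ is the symmetric difference. A non-zero word is \emph{minimal} if it contains no other non-zero word. Every word is a disjoint union of minimal words. For $R\subseteq[k]$, let $\rk(R)$ be the dimension of $\{c\cap R:c\in C\}$.

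We let $C$ act on $\R^k$: the word $c$ changes the signs of the coordinates in $c$. Since commuting orthogonal involutions have a common orthonormal eigenbasis, every elementary Abelian $2$-subgroup of $\Ort_k(\R)$ is conjugate to such a \emph{sign group}. Note that
\begin{equation}\label{eq:sign}
\alpha\cdot y-\alpha\cdot cy=2\,\alpha|_c\cdot y .
\end{equation}

The code also defines a permutation group $G_C\le S_{2k}$, in which $c$ swaps $2j-1$ and $2j$ for each $j\in c$. The map $\pi:\R^{2k}\to\R^k$ with $\pi(x)_j=x_{2j-1}-x_{2j}$ is equivariant, and $G_C$ fixes its kernel pointwise. A polyhedron that meets every $G_C$-orbit therefore contains $\ker\pi$, and has the form $\pi^{-1}(P)$ for a polyhedron $P$ that meets every $C$-orbit. The two polyhedra have the same number of facets, and one is a fundamental domain if and only if the other is. Also, $\pi$ is injective on each orbit and maps $\{0,1\}^{2k}$ onto $\{0,\pm1\}^k$. Hence we can work in $\R^k$, with
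\[
\Lambda(P):=\Lambda(\pi^{-1}(P))=\max_{z\in\{0,\pm1\}^k}|Cz\cap P| .
\]
Changing the sign of a coordinate commutes with $C$ and preserves $N$ and $\Lambda$. We will use this freely.

\section{The Fundamental Domains of a Sign Group}

In this section we prove that every fundamental domain of a sign group is a GDD. The first lemma holds for all groups. It reduces the problem to finding the first vector of the construction.

\begin{lemma}\label{lem:rec}
Let $F$ be a fundamental domain for $G$, and suppose that $F\subseteq F_\alpha$. Then $F=F_\alpha\cap F'$ for some fundamental domain $F'$ for $G_\alpha$.
\end{lemma}
\begin{proof}
The only point of the orbit of $\alpha$ in $F_\alpha$ is $\alpha$, so $\alpha\in F$. Let $F'\supseteq F$ be the cone given by the facet inequalities of $F$ that are tight at $\alpha$.

Given $x\in\R^n$, there is $g\in G$ such that $g(\alpha+\epsilon x)\in F$ for a sequence of positive $\epsilon\to0$. Then $g\alpha\in F$, so $g\in G_\alpha$ and $gx\in F'$. Next, if $g\in G_\alpha$ and $x,gx\in\inte F'$, then $\alpha+\epsilon x$ and $g(\alpha+\epsilon x)$ lie in $\inte F$ for small $\epsilon>0$, so $g$ is the identity. Thus $F'$ is a fundamental domain for $G_\alpha$. By (F2), $F_\alpha\cap F'$ is a fundamental domain for $G$. It contains $F$, so it equals $F$ by (F1).\qed
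\end{proof}

Now fix a non-zero code $C\le\F_2^k$ and a fundamental domain $F$ for $C$. For each $j$, one of $\pm e_j$ lies in $F$. After changing signs we may assume that $e_j\in F$ for all $j$, so that all vectors of $F^*$ are non-negative. By~\eqref{eq:sign}, we are looking for a vector $\alpha$, not fixed by $C$, such that $\alpha|_c\in F^*$ for all $c\in C$.

\begin{lemma}\label{lem:sep}
Every non-zero word $c$ contains the support of a non-zero vector of $F^*$.
\end{lemma}
\begin{proof}
Take $\eta\ne0$ that is non-negative on $F$ and non-positive on $cF$. Then $\eta$ and $-c\eta$ lie in $F^*$, and so does their sum $2\eta|_c$. If $\eta|_c=0$, then $\pm\eta\in F^*$, which is impossible since $F$ is full-dimensional.\qed
\end{proof}

\begin{definition}
A \emph{frame} consists of a set $B\subseteq[k]$ and vectors $\gamma^b\in F^*$, $b\in B$, with the following properties.
\begin{enumerate}
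\item The map $c\mapsto c\cap B$ is a bijection from $C$ to the subsets of $B$. We write $c^b$ for the word with $c^b\cap B=\{b\}$.
\item For each $b\in B$ we have $\supp\gamma^b\subseteq c^b$ and $\gamma^b_b=1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
There exists a frame.
\end{lemma}
\begin{proof}
Let $B$ be an inclusion-minimal set that meets the support of every non-zero vector of $F^*$. By Lemma~\ref{lem:sep}, the map $c\mapsto c\cap B$ is injective. By minimality, for each $b\in B$ some vector of $F^*$ has a support that meets $B$ exactly in $b$. Hence every point of $F$ supported on $B$ is non-negative. So every $\pm1$ vector on $B$ lies in the orbit of $\one_B$, and the map is surjective. Finally, Lemma~\ref{lem:sep} gives a non-zero vector of $F^*$ supported in $c^b$. Its support meets $B$, and thus contains $b$. Scaling gives $\gamma^b$.\qed
\end{proof}

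The next lemma is the geometric core of the argument.

\begin{lemma}\label{lem:two}
Let $b\ne b'$ be elements of a frame $B$, and put $c=c^b$ and $c'=c^{b'}$. Then $\gamma^b|_{c\cap c'}$ and $\gamma^{b'}|_{c\cap c'}$ are linearly dependent. Moreover, if $j\in c\cap c'$, $\gamma^b_j>0$ and $\lambda=\gamma^{b'}_j/\gamma^b_j$, then
\begin{equation}\label{eq:pivot}
\lambda\,\gamma^b|_{c\setminus c'}+\gamma^{b'}|_{c'\setminus c}\in F^*.
\end{equation}
\end{lemma}
\begin{proof}
Consider the linear forms
\[
P=\gamma^b|_{c\setminus c'}\cdot y,\qquad U=\gamma^b|_{c\cap c'}\cdot y,\qquad Q=\gamma^{b'}|_{c'\setminus c}\cdot y,\qquad V=\gamma^{b'}|_{c\cap c'}\cdot y .
\]
Given $y\in\R^k$, let $\tilde y$ be obtained by replacing the coordinates in $B\setminus\{b,b'\}$ with a large positive number. This changes no coordinate in $c\cup c'$. If a word $w$ contains some $b''\in B\setminus\{b,b'\}$, then $\gamma^{b''}\cdot w\tilde y<0$, and so $w\tilde y\notin F$. Hence one of the points $\tilde y$, $c\tilde y$, $c'\tilde y$, $(c+c')\tilde y$ lies in $F$. At these points the pair $(\gamma^b,\gamma^{b'})$ takes the respective values
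\begin{equation}\label{eq:four}
(P+U,\ Q+V),\quad(-P-U,\ Q-V),\quad(P-U,\ -Q-V),\quad(-P+U,\ -Q+V),
\end{equation}
and at a point of $F$ both entries are non-negative.

If $U$ and $V$ were linearly independent, we could choose $y$ with $P=Q=0$, $U=1$ and $V=-1$. Then each pair in~\eqref{eq:four} would have a negative entry. This proves the first statement.

Under the hypothesis of the second statement we therefore have $V=\lambda U$, with $\lambda\ge0$. If $\lambda=0$, the vector in~\eqref{eq:pivot} is $\gamma^{b'}$. Let $\lambda>0$, and let $\eta\in F^*$ be a non-zero vector supported in $c+c'$. Take any $y$ with $\lambda P+Q>0$. Then $-P<Q/\lambda$ and $-Q/\lambda<P$, so by changing only $y_j$ we can arrange that
\[
\max\{-P,-Q/\lambda\}<U<\max\{P,Q/\lambda\}.
\]
This change does not affect $P$, $Q$ or $\eta\cdot y$. Each of the last three pairs in~\eqref{eq:four} now has a negative entry. Hence $\tilde y\in F$, and $\eta\cdot y=\eta\cdot\tilde y\ge0$. We have shown that $\eta$ is non-negative on the open half-space $\lambda P+Q>0$. So $\eta$ is a positive multiple of the vector in~\eqref{eq:pivot}.\qed
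\end{proof}

Lemma~\ref{lem:two} lets us \emph{pivot} on any pair $b\in B$, $j\notin B$ with $\gamma^b_j>0$. The result is a frame on $(B\setminus\{b\})\cup\{j\}$, defined as follows.
\begin{itemize}
\item The element $j$ has the word $c^b$ and the vector $\gamma^b/\gamma^b_j$.
\item An element $b'\ne b$ with $j\notin c^{b'}$ keeps its word and its vector.
\item An element $b'\ne b$ with $j\in c^{b'}$ has the word $c^b+c^{b'}$ and the vector in~\eqref{eq:pivot}.
\end{itemize}

The \emph{graph} of a frame is the bipartite graph with sides $B$ and $[k]\setminus B$ that has an edge $bj$ whenever $j\in c^b$. The edge has weight $\omega(bj):=\gamma^b_j$, which may be zero. The edges of a cycle split into two alternating classes. We call the cycle \emph{balanced} if the two classes have the same product of weights.

\begin{lemma}\label{lem:bal}
Every cycle in the graph of every frame is balanced.
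\end{lemma}
\begin{proof}
Suppose not, and choose a shortest unbalanced cycle $b_1j_1b_2j_2\cdots b_rj_r$ over all frames. Let $W=\prod_i\omega(b_ij_i)$ and $W'=\prod_i\omega(b_{i+1}j_i)$, where $b_{r+1}=b_1$, so that $W\ne W'$. The first statement of Lemma~\ref{lem:two} shows that $r\ge3$.

A chord of weight $\omega$ would split the cycle into two shorter cycles, both balanced. This gives factorizations $W=W_1W_2$ and $W'=W_1'W_2'$ with $W_1\omega=W_1'$ and $W_2=\omega W_2'$, and hence $W=W'$. So the cycle has no chord.

Some edge of the cycle has positive weight, and after relabelling we may assume it is $b_1j_1$. Pivot on this edge. Since there is no chord, the words and vectors of $b_3,\dots,b_r$ do not change. The new word of $b_2$ is $c^{b_1}+c^{b_2}$, which contains both $j_2$ and $j_r$. By~\eqref{eq:pivot}, the edge $b_2j_2$ keeps its weight, and the new edge $b_2j_r$ has weight $\omega(b_2j_1)\,\omega(b_1j_r)/\omega(b_1j_1)$. Thus the new frame has a cycle $b_2j_2\cdots b_rj_r$ whose two products are $W/\omega(b_1j_1)$ and $W'/\omega(b_1j_1)$. This cycle is shorter and unbalanced, a contradiction.\qed
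\end{proof}

Call a frame \emph{compatible} with $\alpha\in\R^k_{\ge0}$ if $\alpha|_{c^b}=\alpha_b\gamma^b$ for all $b\in B$. Equivalently, $\alpha_j=\omega(bj)\,\alpha_b$ for every edge $bj$.

\begin{lemma}\label{lem:alpha}
Every frame is compatible with some $\alpha\in\R^k_{\ge0}$ such that $\alpha|_B\ne0$.
\end{lemma}
\begin{proof}
Consider the connected components of the graph after deleting the edges of weight zero. For each deleted edge $bj$, draw an arc from the component of $j$ to the component of $b$.

These arcs form no directed cycle, not even a loop. Otherwise we could join the edges of a simple directed cycle by paths inside the components. In the resulting cycle of the graph, all edges of weight zero are traversed towards $B$, so they lie in one alternating class. One product would be zero and the other positive, contrary to Lemma~\ref{lem:bal}.

Every arc ends in a component that meets $B$. Hence some component $X$ meets $B$ and has no outgoing arc. Put $\alpha=0$ outside $X$. Give one vertex of $X$ the value $1$, and extend along a spanning tree of $X$ by the rule $\alpha_j=\omega(bj)\alpha_b$. By Lemma~\ref{lem:bal}, the rule then holds on all edges of positive weight. It also holds on an edge $bj$ of weight zero, because then $j\notin X$.\qed
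\end{proof}

\begin{lemma}\label{lem:all}
If some frame is compatible with $\alpha$, then $\alpha|_c\in F^*$ for all $c\in C$.
\end{lemma}
\begin{proof}
First, pivoting on $(b,j)$ preserves compatibility. Indeed, $\alpha|_{c^b}=\alpha_j\,\gamma^b/\gamma^b_j$. If $b'\neq b$ and $j\in c^{b'}$, then $\alpha_b\gamma^b_j=\alpha_j=\alpha_{b'}\gamma^{b'}_j$, so $\alpha_b=\lambda\alpha_{b'}$. Hence $\alpha|_{c^b+c^{b'}}$ is $\alpha_{b'}$ times the vector in~\eqref{eq:pivot}.

We use induction on $|c\cap B|$, over all words $c$ and all compatible frames $B$. If $c\cap B=\emptyset$, then $c=0$. Otherwise take $b\in c\cap B$. If $\gamma^b_j>0$ for some $j\notin c$, then pivoting on $(b,j)$ decreases $|c\cap B|$ and we are done. If there is no such $j$, then $\alpha$ vanishes on $c^b\setminus c$, and so
\[
\alpha|_c=\alpha|_{c^b}+\alpha|_{c+c^b}.
\]
The first term is $\alpha_b\gamma^b\in F^*$, and the second lies in $F^*$ by induction.\qed
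\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:class}
Let $G\le\Ort_n(\R)$ be an elementary Abelian $2$-group. Then every fundamental domain for $G$ is a GDD.
\end{theorem}
\begin{proof}
We use induction on $|G|$, and may assume that $G$ is a non-trivial sign group. Let $F$ be a fundamental domain. Lemmas~\ref{lem:frame}, \ref{lem:alpha} and~\ref{lem:all}, together with~\eqref{eq:sign}, give a vector $\alpha$ with $F\subseteq F_\alpha$. Since $\alpha_b>0$ for some $b\in B$, the word $c^b$ does not fix $\alpha$. By Lemma~\ref{lem:rec}, $F=F_\alpha\cap F'$ for a fundamental domain $F'$ of the proper subgroup $G_\alpha$, and $F'$ is a GDD by induction.\qed
\end{proof}

The theorem does not extend to all Abelian $2$-groups.

\begin{example}\label{ex:eight}
Let $G$ be the group of cyclic shifts of $\R^8$, with coordinates indexed by $\Z_8$, and let
\[
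F=\{x:\ x_0\ge x_4,\ \ x_1\ge x_5,\ \ x_3\ge x_7\}.
\]
Put $y_i=x_i-x_{i+4}$, so that $y_{i+4}=-y_i$, and let $I=\{0,1,3\}$. The images of $F$ are the cones $\{x:y_i\ge0\ \forall i\in I+s\}$ for $s\in\Z_8$. As $I-I=\Z_8\setminus\{4\}$, the set $I+s$ meets $I+4$ for every $s\ne0$. Hence the eight images have pairwise disjoint interiors. Each is the union of two of the sixteen orthants determined by $y_0,\dots,y_3$, so they cover $\R^8$. Thus $F$ is a fundamental domain.

Suppose that $F\subseteq F_\alpha$. Then $\alpha-g\alpha\in F^*$ for all $g\in G$. No inequality of $F$ involves $x_2$, so $(g\alpha)_2=\alpha_2$ for all $g$. Hence $\alpha$ is constant and $G_\alpha=G$. Therefore $F$ is not a GDD.\xqed
\end{example}

\section{Facets versus Orbit Representatives}

We now use Theorem~\ref{thm:class} to count facets and representatives. Let $F$ be a fundamental domain for a code $C$ of dimension $d\ge1$. It is a GDD, built from vectors $\alpha^1,\dots,\alpha^m$ and stabilizers $C=C_0>C_1>\dots>C_m=0$. By~\eqref{eq:sign}, we may set $\alpha^i$ to zero on every coordinate that lies in no word of $C_{i-1}$. Let $T_i:=\supp\alpha^i$. Then
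\[
C_i=\{c\in C_{i-1}:c\cap T_i=\emptyset\},
\]
and so $T_1,\dots,T_m$ are pairwise disjoint. Let $T_0$ be the set of remaining coordinates. After changing signs, each $\alpha^i$ is positive on $T_i$. The codes $D_i:=\{c\cap T_i:c\in C_{i-1}\}$ have dimensions $d_i\ge1$ with $d_1+\dots+d_m=d$, and
\begin{equation}\label{eq:normal}
F=\{y:\ \alpha^i|_w\cdot y\ge0\quad\forall i\in[m],\ w\in D_i\}.
\end{equation}

\begin{lemma}\label{lem:count}
With this notation the following hold.
\begin{enumerate}
\item[(a)] $N(F)$ is the total number of minimal words in $D_1,\dots,D_m$, and $D_i$ has at least $d_i$ minimal words.
\item[(b)] $\log_2\Lambda(F)$ is at least $\rk(T_0)$, at least $\rk(T_i)-d_i$ for each $i\in[m]$, and at least $\rk(T_0\cup T_m)-d_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every word of $D_i$ is a disjoint union of minimal words. Hence the minimal words span $D_i$, and they suffice in~\eqref{eq:normal}. If $w$ is minimal, then $\alpha^i|_w$ is not a non-negative combination of the other vectors in~\eqref{eq:normal}, since none of the non-zero ones is supported in $w$. So $w$ defines a facet.

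(b) The orbit of $\one_R$ has $2^{\rk(R)}$ points. For $R=T_0$ they all lie in $F$. For $R=T_i$, the orbit splits into $C_{i-1}$-orbits of size $2^{d_i}$. In each of them, a point that maximizes $\alpha^i\cdot y$ satisfies the inequalities of $D_i$ in~\eqref{eq:normal}. It satisfies the others too, because it vanishes on the other sets $T_\ell$, $\ell\ge1$. The same argument applies to $R=T_0\cup T_m$, since $|C_{m-1}|=2^{d_m}$.\qed
\end{proof}

The following is our main result.

\begin{theorem}\label{thm:tradeoff}
For every $d\ge3$ there is a group $G\le S_{32d}$ of order $2^d$ such that, for all $t\in\{0,\dots,d\}$,
\[
\min\{N(F):\ F\text{ is a fundamental domain for }G,\ \Lambda(F)\le2^t\}=2^{d-t}+t-1 .
\]
Moreover, $(N(F)+1)\,\Lambda(F)\ge|G|$ for every fundamental domain $F$ for $G$.
\end{theorem}
\begin{proof}
Choose a uniformly random linear map $\F_2^d\to\F_2^{16d}$. The images of three given linearly independent vectors have no common coordinate with probability $(7/8)^{16d}$. Since $8\,(7/8)^{16}<1$, there is a map for which this happens for no independent triple. As $d\ge3$, this map is injective, and its image $C$ has the following property:
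\begin{equation}\label{eq:inter}
\text{any one, two or three linearly independent words have a common coordinate.}
\end{equation}
We take $G=G_C$. Let $F$ be a fundamental domain for $C$, written as in~\eqref{eq:normal}.

\medskip\noindent\textbf{Claim:} There is an integer $0\le u\le d-1$ with $\Lambda(F)\ge2^u$ and $N(F)\ge2^{d-u}+u-1$.
\medskip

If $\rk(T_0)\ge d-1$, then Lemma~\ref{lem:count} gives $\Lambda(F)\ge2^{d-1}$ and $N(F)\ge d$, so $u=d-1$ works. Assume that $\rk(T_0)\le d-2$, so that at least three non-zero words avoid $T_0$. We show that $u=d-d_m$ works.

The words of $C_{m-1}$ are contained in $T_0\cup T_m$. By~\eqref{eq:inter}, every non-zero word of $C$ meets each non-zero word of $C_{m-1}$. Thus $\rk(T_0\cup T_m)=d$, and Lemma~\ref{lem:count}(b) gives $\Lambda(F)\ge2^{d-d_m}$.

Next, let $c\ne c'$ be non-zero words of $C_{m-1}$. Choose a non-zero word $c''\ne c+c'$ that avoids $T_0$. The set $\{c,c',c''\}$ has two or three elements and is linearly independent. By~\eqref{eq:inter} its words have a common coordinate, which must lie in $T_m$. So any two non-zero words of $D_m$ intersect. It follows that all of them are minimal, because $0\ne w'\subsetneq w$ would give the disjoint words $w'$ and $w+w'$. Lemma~\ref{lem:count}(a) now gives
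\[
N(F)\ge(2^{d_m}-1)+d_1+\dots+d_{m-1}=2^{d_m}-1+d-d_m,
\]
which proves the claim.

The claim gives $(N(F)+1)\Lambda(F)\ge2^d$. If $\Lambda(F)\le2^t$, then $u\le t$. Since $2^{d-u}+u-1$ is non-increasing on $\{0,\dots,d\}$, we get $N(F)\ge2^{d-t}+t-1$.

For the upper bound, start a GDD with $t$ unit vectors $e_j$, none fixed by the current stabilizer. Each adds the single inequality $y_j\ge0$ and halves the stabilizer, leaving a subcode $C'$ of index $2^t$. If $C'\neq0$, finish with the vector $(3,3^2,\dots,3^{16d})$, which adds at most $2^{d-t}-1$ inequalities. This vector takes distinct values on the points of $\{0,\pm1\}^{16d}$. So the domain contains at most one point of each $C'$-orbit of such points, and hence at most $2^t$ points of each $C$-orbit.\qed
\end{proof}

The last construction works for any permutation group, and shows that the groups above are close to the worst case for their order.

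\begin{proposition}\label{prop:upper}
For every $G\le S_n$ and $L\ge1$ there is a GDD $F$ with $\Lambda(F)\le L$ and $N(F)\le\binom n2+n|G|/L$.
\end{proposition}
\begin{proof}
Let $G^j$ be the pointwise stabilizer of $1,\dots,j$, and take the largest $j\le n$ with $|G:G^j|\le L$. Build a GDD from $e_1,\dots,e_j$ followed by $(2^{n-1},\dots,2,1)$, skipping any vector fixed by the current stabilizer. The unit vectors give at most $\binom n2$ inequalities. The last vector gives at most $|G^j|-1$ inequalities, and keeps one point of each binary $G^j$-orbit, as in~\cite{Fri}. So $\Lambda(F)\le|G:G^j|\le L$. If $G^j$ is non-trivial, then $|G^j|\le n|G^{j+1}|<n|G|/L$.\qed
\end{proof}

\subsection{Extension Complexity}

The \emph{extension complexity} of a polyhedron is the least number of inequalities in a linear system, possibly with equations and additional variables, whose solution set projects onto it. For a sign group, the requirement $\Lambda=1$ determines the fundamental domain up to scaling the coordinates.

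\begin{corollary}\label{cor:unique}
Let $C$ be a code in which every coordinate belongs to some word, and let $F$ be a fundamental domain for $C$ with $\Lambda(F)=1$. Then $F=F_\alpha$ for a vector $\alpha$ without zero entries. In particular, $F^*$ is linearly isomorphic to the cone generated by $\{\one_c:c\in C\}$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:count}(b) gives $\rk(T_0)=0$, so $T_0=\emptyset$. It also gives $D_i=\{c\cap T_i:c\in C\}$ for all $i$. Thus $C\subseteq D_1\oplus\dots\oplus D_m$, and equality holds by comparing dimensions. By~\eqref{eq:normal}, $F=F_\alpha$ for $\alpha=\alpha^1+\dots+\alpha^m$, and $F^*$ is generated by the vectors $\alpha|_c$.\qed
\end{proof}

G\"o\"os, Jain and Watson~\cite[Theorem~1 and the remark after it]{GJW} construct an infinite family of graphs $(V,E)$ of bounded degree whose stable set polytopes have extension complexity $2^{\Omega(|V|/\log|V|)}$. We transfer this bound.

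\begin{theorem}\label{thm:xc}
For infinitely many $n$ there is a group $G\le S_n$ such that every fundamental domain $F$ for $G$ with $\Lambda(F)=1$ has extension complexity $2^{\Omega(n/\log n)}$.
\end{theorem}
\begin{proof}
Take one of these graphs. Let $C$ have a word for each $(\tau,s)\in\F_2\times\F_2^V$, with coordinates
\[
\tau,\qquad s_v\ \text{ and }\ s_v+\tau\quad(v\in V),\qquad s_u+s_v\quad(uv\in E).
\]
Let $G=G_C$, which has degree $n=O(|V|)$. Let $K$ be the cone generated by the vectors $\one_c$, with real coordinates $\xi$ indexed by the expressions above. The inequalities
\[
\xi_\tau\le\xi_{s_v}+\xi_{s_v+\tau}\quad(v\in V),\qquad\xi_{s_u+s_v}\le\xi_{s_u}+\xi_{s_v}\quad(uv\in E)
\]
are valid for $K$. A non-zero word makes all of them tight exactly when $\tau=1$ and $s$ is the incidence vector of a stable set. Hence the stable set polytope is obtained from $K$ by imposing equality in these inequalities, setting $\xi_\tau=1$, and projecting to the coordinates $\xi_{s_v}$. So $K$ has extension complexity $2^{\Omega(n/\log n)}$.

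Let $F$ be a fundamental domain for $C$ with $\Lambda(F)=1$. By Farkas' lemma, an extended formulation of $F$ with $r$ inequalities gives one of $F^*$ with $r+1$ inequalities. By Corollary~\ref{cor:unique}, $F^*$ is linearly isomorphic to $K$. The bound follows for $F$, and hence for $\pi^{-1}(F)$.\qed
\end{proof}

\subsection{Polyhedra That Are Not Fundamental Domains}

A symmetry breaking polyhedron only needs to meet every orbit. One might hope to save facets by using a polyhedron that is slightly larger than a fundamental domain but has the same binary points. Theorem~\ref{thm:class} does not apply to such polyhedra, and we use a different argument.

\begin{theorem}\label{thm:cover}
For infinitely many $n$ there is a group $G\le S_n$ such that every polyhedron $P$ that meets all $G$-orbits in $\R^n$ and has $\Lambda(P)=1$ has at least $2^{n^{1-o(1)}}$ facets.
\end{theorem}
\begin{proof}
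Let $a\ge2$, $q=2^a$ and $k=q^a$, and identify $[k]$ with $\F_q^a$. Let $C$ consist of the sets that meet every affine line in an even number of points. We take $G=G_C$ and $n=2k$.

We need two properties of $C$. First, its dimension $d$ is also the dimension of the space of functions $\F_q^a\to\F_q$ that sum to zero on every line, since rank is preserved by field extension. This space contains all polynomials of total degree at most $q-2$. Therefore
\[
d\ge\binom{q-2+a}{a}\ge\frac{k}{2\,a!}.
\]
Second, every $S\subseteq[k]$ has a subset $S'$ with $\rk(S')=|S'|\ge|S|d/k$. To see this, take a set $B$ with $\rk(B)=|B|=d$. As $C$ is invariant under translations, all translates of $B$ have the same property, and on average they contain $|S|d/k$ points of $S$.

Now let $P\subseteq\R^k$ meet every $C$-orbit, with $\Lambda(P)=1$. Then $0\in P$, so $P$ contains its recession cone $K=\{y:\gamma\cdot y\ge0\ \forall\gamma\in\Gamma\}$, where $|\Gamma|\le N(P)$. The cone $K$ also meets every orbit: for each $y$, some word $c$ satisfies $\mu\,cy\in P$ for arbitrarily large $\mu$. After changing signs we may assume that $K$ contains every $e_j$. Then $K\supseteq\R^k_{\ge0}$ and all $\gamma\in\Gamma$ are non-negative.

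Let $c\in C$ and $j\in c$. The point $\one_{[k]\setminus c}+e_j$ lies in $K$, so its image $\one_{[k]\setminus c}-e_j$ under $c$ does not. Hence
\begin{equation}\label{eq:serve}
\gamma_j>\gamma([k]\setminus c)\qquad\text{for some }\gamma\in\Gamma .
\end{equation}

Next let $\ell$ be a line. The action of $C$ preserves the parity of the number of negative entries of a $\pm1$ vector supported on $\ell$. So $K$ contains such a vector with a negative entry, say at $j(\ell)$. Raising the other entries on $\ell$ to $1$ keeps it in $K$. Thus
\begin{equation}\label{eq:dom}
\gamma_{j(\ell)}\le\gamma(\ell\setminus\{j(\ell)\})\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
There are $k(k-1)/(q(q-1))\ge k^2/q^2$ lines. So we can fix a point $j$ such that $j=j(\ell)$ for at least $k/q^2$ lines $\ell$. These lines are disjoint apart from $j$.

Let $\gamma\in\Gamma$ have $\gamma_j>0$. By~\eqref{eq:dom}, each of these lines contains a point $i\ne j$ with $\gamma_i\ge\gamma_j/q$. Among the points so obtained, choose a set $S'$ with $\rk(S')=|S'|=r:=\lceil d/q^2\rceil$. If $c$ satisfies~\eqref{eq:serve} with this $\gamma$, then fewer than $q$ points of $S'$ lie outside $c$. For a uniformly random word $c$, the set $c\cap S'$ is a uniformly random subset of $S'$. So this happens with probability at most $2^{-r}(k+1)^q$.

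By translation invariance, $j$ belongs to some word, and hence to half of the words. Each of these satisfies~\eqref{eq:serve}, so
\[
N(P)\ge|\Gamma|\ge2^{r-1}(k+1)^{-q}.
\]
Finally, $k=2^{a^2}$, so $r\ge k/(2\,a!\,q^2)=k^{1-o(1)}$ and $q\log_2(k+1)=k^{o(1)}$ as $a\to\infty$.\qed
\end{proof}

\section{Orthogonal Groups in Dimension Four}\label{sec:four}

In this section we impose no condition on representatives, and ask whether the bound of $n-1$ facets has an analogue for orthogonal groups. For $n\le3$ a constant number of facets is enough. Indeed, a subgroup of $\Ort_1(\R)\times\Ort_2(\R)$ has a GDD with at most three facets, built from a vector on the axis and a generic vector in the plane. The irreducible finite subgroups of $\Ort_3(\R)$ have order at most $120$. In dimension four, however, the trivial bound $|G|-1$ is tight up to a constant factor.

\begin{theorem}\label{thm:four}
For every even $m\ge4$ there is a group $G\le\Ort_4(\R)$ of order $8m$ such that every fundamental domain for $G$ has at least $|G|/222$ facets.
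\end{theorem}
\begin{proof}
Identify $\R^4$ with $\mathbb{C}^2$. Let $G$ be generated by the scalar $\zeta=e^{2\pi i/m}$ and the maps
\[
X(z,w)=(w,z),\qquad Z(z,w)=(z,-w),\qquad\kappa(z,w)=(\bar z,\bar w).
\]
The involutions $X,Z,\kappa$ commute up to sign and normalize $\langle\zeta\rangle$, which contains $-1$. Each element of $G$ is uniquely of the form $\zeta^jX^aZ^b\kappa^c$ with $j\in\Z_m$ and $a,b,c\in\{0,1\}$, so $|G|=8m$.

The involutions $\sigma_1=\kappa$, $\sigma_2=Z\kappa$ and $\sigma_3=X\kappa$ fix real planes $E_1,E_2,E_3$, with respective orthonormal bases
\[
(1,0),\ (0,1);\qquad(1,0),\ (0,i);\qquad\tfrac1{\sqrt2}(1,1),\ \tfrac1{\sqrt2}(i,-i).
\]
Let $\mathcal E_s$ consist of the planes $e^{\pi ij/m}E_s$ for $0\le j<m$. These are the fixed spaces of the elements $\zeta^j\sigma_s$. This set of elements is closed under conjugation, so $G$ permutes $\mathcal E_s$. A vector in two planes of $\mathcal E_s$ is fixed by a non-trivial power of $\zeta$, and so is zero. Hence any two planes of $\mathcal E_s$ span $\R^4$.

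Let $F$ be a fundamental domain. For a plane $E$, let $\theta(E)$ be the length of the intersection of $F$ with the unit circle of $E$.

\medskip\noindent\textbf{Claim:} For some $s\in\{1,2,3\}$, all $E\in\mathcal E_s$ satisfy $\theta(E)\le4\sqrt3\,\pi/m$.
\medskip

Separating $F$ from $\zeta F$ gives a complex linear form $f(z,w)=a_1z+a_2w$, with $|a_1|^2+|a_2|^2=1$, such that $\re f\ge0$ and $\re(\zeta f)\le0$ on $F$. Thus $f(F)$ lies in a sector of angle $2\pi/m$. Let $u,v$ be the basis of $E_s$ given above, and put $\delta_s=|\im(\overline{f(u)}f(v))|$. Then
\[
\delta_1=|\im(\bar a_1a_2)|,\qquad\delta_2=|\re(\bar a_1a_2)|,\qquad\delta_3=\tfrac12\bigl||a_1|^2-|a_2|^2\bigr| .
\]
Hence $\delta_1^2+\delta_2^2+\delta_3^2=1/4$, and we can fix $s$ with $\delta_s\ge1/(2\sqrt3)$. On the unit circle of a plane $e^{i\phi}E_s$, the form $f$ takes the values $h(t)=e^{i\phi}(f(u)\cos t+f(v)\sin t)$. The curve $h$ winds once around the origin, with angular speed $\delta_s/|h(t)|^2\ge\delta_s$. So it spends time at most $2\pi/(m\delta_s)$ in the sector, which proves the claim.

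The unit circles of the planes in $\mathcal E_s$ have total length $2\pi m$. They are covered by the $8m$ images of $F$, and each image covers the same length because $G$ permutes $\mathcal E_s$. Therefore $\sum_{E\in\mathcal E_s}\theta(E)\ge\pi/4$. By the claim, at least $m/(16\sqrt3)$ planes $E\in\mathcal E_s$ have $\theta(E)>0$.

No interior point of $F$ is fixed by a non-trivial element of $G$. So for each such plane, the two-dimensional convex set $F\cap E$ lies in the boundary of $F$, and hence in a facet. The hyperplane of that facet contains $E$, and a hyperplane contains at most one plane of $\mathcal E_s$. We conclude that $N(F)\ge m/(16\sqrt3)>|G|/222$.\qed
\end{proof}

The same bound holds in every dimension $n\ge4$, by letting $G$ act trivially on the additional coordinates.

\section{Future Work}

Theorem~\ref{thm:tradeoff} is exact for its groups, but it does not determine the worst case as a function of the degree.

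\medskip\noindent\textbf{Problem 1:} Does every $G\le S_n$ have a fundamental domain with $\Lambda=1$ and $2^{O(n)}$ facets?
\medskip

The worst case lies between $2^{\Omega(n)}$ and $n!$. We also do not know whether the bounds in Theorems~\ref{thm:xc} and~\ref{thm:cover} can be raised to $2^{\Omega(n)}$, or whether Theorem~\ref{thm:cover} holds for polyhedra that are only required to meet the binary orbits.

\medskip\noindent\textbf{Problem 2:} For which groups is every fundamental domain a GDD?
\medskip

Theorem~\ref{thm:class} and Example~\ref{ex:eight} show that the answer already varies among Abelian $2$-groups. A related question from~\cite{VVN} also remains open: whether every facet inequality of an arbitrary fundamental domain has the form $\alpha\cdot x\ge\alpha\cdot gx$ for some $\alpha$ and $g$.

\end{document}
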